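\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{When is time entropy? A geometric classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In geometrothermodynamics, the entropy of an ideal gas is a linear function of the affine parameter along geodesics, and it has been argued that this holds locally for every system. We determine all systems with two degrees of freedom that have this property for the same Riemannian metric, assuming no homogeneity, symmetry, or analyticity. Their entropy is a power or logarithm of the energy plus a power or logarithm of the volume. In particular, the property fails for the van der Waals gas on every open set of states. We obtain classifications in any dimension for homogeneous systems and for a second standard metric, and we prove that no metric on the phase space gives the property to all fundamental equations. Finally, we construct Legendre invariant metrics for which entropy is an exact global time for every stable extensive system.
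\end{abstract}

\section{Introduction}
\label{sec:int}

The second law orders the states of an isolated system by their entropy, and time orders the same states by their occurrence. It is natural to ask whether entropy also measures the separation between states, as a clock does. The question becomes precise once the space of equilibrium states carries a metric, as in thermodynamic geometry \cite{weinhold,ruppeiner} and in its Legendre invariant version, geometrothermodynamics (GTD) \cite{gtd}.

Building on Ref.~\cite{relativistic}, Quevedo \cite{time} showed that the entropy of an ideal gas depends linearly on the affine parameter along the geodesics of the GTD metric $g^{III}$. He then argued, from the local flatness of Riemannian manifolds, that entropy and time are locally equivalent for every system with a fundamental equation. Geodesics of the van der Waals gas have been studied numerically \cite{ramirez}, and Lakka \cite{lakka} has used the Hessian of the enthalpy to treat entropy as a timelike coordinate. These works do not determine the systems for which the linear dependence holds.

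The closest rigorous result that we know is due to Hildebrand \cite{hildebrand}. A function with nondegenerate Hessian has a parallel differential with respect to its own Hessian metric if and only if it is locally logarithmically homogeneous about some point. This answers the question for Ruppeiner's metric. It does not cover $g^{III}$, which is not defined as a Hessian and for which the answer turns out to be different.

In this work, we solve the problem completely in the setting of Ref.~\cite{time}, namely, two degrees of freedom and a Riemannian metric $-g^{III}$. The solutions form a four-parameter family, up to an additive constant, so the proposed local extension is false. We then show that a change of metric cannot repair it for all fundamental equations, but does repair it, globally, for all stable extensive ones.

Section \ref{sec:gtd} fixes the notation. Section \ref{sec:two} contains the two-dimensional classification. In Sec.~\ref{sec:geo}, we apply it to gases and treat an arbitrary number of degrees of freedom. Section \ref{sec:time} gives the general obstruction and the construction for extensive systems, and Sec.~\ref{sec:con} summarizes the results.

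\section{Geometrothermodynamics}
\label{sec:gtd}

We work in the entropic representation, and all functions are smooth. The phase space $\mathcal T$ has coordinates $(S,E^i,I_i)$, $i=1,\dots,n$, and contact form $\Theta=dS-\sum_iI_idE^i$. A fundamental equation $S=S(E)$ embeds the equilibrium space $\cE$ by $\varphi(E)=(S(E),E,\partial S/\partial E)$, so that $\varphi^*\Theta=0$. A nondegenerate metric $G$ on $\mathcal T$ induces $g=\varphi^*G$ on $\cE$. Two standard choices \cite{unified,time} give
\be
g^{I}=\Big(\sum_i\beta_iE^iI_i\Big)\Hess S,\qquad
g^{III}=\sum_i\beta_iE^iI_i\,dE^idI_i ,
\label{metrics}
\ee
where $\Hess S=\sum_{ij}S_{ij}dE^idE^j$ and the $\beta_i$ are positive constants. The ideal gas is treated in Ref.~\cite{time} with $\beta_i=1$. There, the factor $\sum_iE^iI_i$ is replaced by $S$, which is valid for extensive systems. We use the pullbacks (\ref{metrics}) throughout.

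We say that \emph{entropy is a time parameter} for $g$ if $S=s_0+s_1\tau$ along every geodesic with affine parameter $\tau$. Entropy is then itself an affine parameter on every geodesic that is not contained in an adiabat, and the second law fixes the orientation of each such geodesic. If $\nabla$ is the Levi-Civita connection, then $d^2S/d\tau^2=\nabla dS(\dot\gamma,\dot\gamma)$ along a geodesic $\gamma$. The condition is therefore
\be
\nabla dS=0 .
\label{par}
\ee
Equivalently, $Y=\operatorname{grad}S$ is parallel or, since it is a gradient, a Killing field. Normal coordinates remove the Christoffel symbols at a point, but they do not remove the tensor $\nabla dS$. Hence local flatness does not imply Eq.~(\ref{par}).

\section{Two-dimensional geometrothermodynamics}
\label{sec:two}

Let $E^1=U$ and $E^2=V$. Put $L_\gamma(t)=(t^\gamma-1)/\gamma$ for $\gamma\ne0$ and $L_0(t)=\ln t$.

\begin{theorem}
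\label{th:main}
Let $S(U,V)$ be defined on a connected open subset of $\{U>0,\,V>0\}$, and let $-g^{III}$ be positive definite there. Entropy is a time parameter for $g^{III}$ if and only if
\be
S=S_0+c_1L_{\gamma_1}(U)+c_2L_{\gamma_2}(V),\qquad c_1c_2\neq0,\quad \gamma_1,\gamma_2<1 ,
\label{family}
\ee
with constants $S_0$, $c_i$, and $\gamma_i$.
\end{theorem}

Introduce $x=(\ln U)/\beta_1$, $y=(\ln V)/\beta_2$, $a=S_x$, and $b=S_y$. Then
\be
-g^{III}=a(\beta_1a-a_x)\,dx^2-(a+b)\,a_y\,dx\,dy+b(\beta_2b-b_y)\,dy^2 .
\label{g2}
\ee
For Eq.~(\ref{family}), call the two nonconstant terms $S_1(U)$ and $S_2(V)$. We obtain
\be
-g^{III}=\beta_1(1-\gamma_1)\,dS_1^2+\beta_2(1-\gamma_2)\,dS_2^2 .
\label{flat}
\ee
The geodesics are straight lines in the coordinates $(S_1,S_2)$, which proves sufficiency.

The rest of the section proves necessity. The main point is to show that $S_{UV}=0$. If this fails, three combinations of the derivatives of $S$ will be seen to sweep out an algebraic surface invariant under a polynomial vector field. We will find all such surfaces and see that none is admissible.

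\subsection{The field equations}

Assume Eq.~(\ref{par}). Definiteness gives $ab\ne0$. The form $dS$ has constant nonzero length, and the unit form orthogonal to it is parallel, hence closed. Locally, therefore,
\be
-g^{III}=\lambda\,dS^2+d\theta^2,\qquad d\theta=pa\,dx+qb\,dy ,
\ee
where $\lambda>0$ is constant, $p$ and $q$ are functions, and $\delta:=p-q\neq0$ because $dS\wedge d\theta\ne0$. Define $A=-a_y/(2b)$ and $B=-a_y/(2a)$. Comparison with Eq.~(\ref{g2}), together with $a_y=b_x$, gives
\be
\frac{a_x}{a}=\beta_1-\lambda-p^2,\quad \frac{a_y}{a}=-2B,\quad
\frac{b_x}{b}=-2A,\quad \frac{b_y}{b}=\beta_2-\lambda-q^2,
\label{ab}
\ee
\be
A+B=R:=\lambda+pq .
\label{sum}
\ee

Suppose first that $a_y\equiv0$. Then $p^2$ depends only on $x$, $q^2$ only on $y$, and $pq=-\lambda$. So $p$ and $q$ are constant, and Eq.~(\ref{ab}) integrates to Eq.~(\ref{family}). The constants are the same on the whole domain by connectedness.

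It remains to exclude an open set on which $a_y\neq0$. On such a set, $AB\ne0$ and $A/B=a/b$. We abbreviate
\be
\begin{gathered}
\beta=\beta_1+\beta_2,\qquad P=p^2+\lambda+\beta_1,\qquad Q=q^2+\lambda+\beta_2,\\
\Pi=P-2B,\qquad \Xi=Q-2A,\qquad \Delta=PQ-4AB .
\end{gathered}
\ee
Equation (\ref{sum}) and the Cauchy--Schwarz inequality give $4AB\le(\lambda+pq)^2\le(\lambda+p^2)(\lambda+q^2)<PQ$. Thus
\be
\Delta>0,\qquad \Pi+\Xi=\delta^2+\beta>0 .
\label{pos}
\ee

Define $\xi$ and $\zeta$ by $q_x=A\xi$ and $p_y=B\zeta$. The closure of $d\theta$ reads
\be
\zeta-\xi=2\delta .
\label{zx}
\ee
The integrability conditions of Eq.~(\ref{ab}) are $B_x=pp_y$ and $A_y=qq_x$. From $A/B=a/b$ we also get $(\ln|A/B|)_x=\Pi-2p\delta$ and $(\ln|B/A|)_y=\Xi+2q\delta$. Combining these relations,
\be
A_x=A(\Pi+p\xi),\quad A_y=Aq\xi,\quad B_x=Bp\zeta,\quad B_y=B(\Xi+q\zeta).
\label{AB}
\ee
Differentiating Eq.~(\ref{sum}) then yields
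\be
qp_x=A\Pi+Bp\zeta,\qquad pq_y=B\Xi+Aq\xi .
\label{pq}
\ee
The unknowns $\xi$ and $\zeta$ drop out along the vector field $C=q\partial_x-p\partial_y$:
\be
Cp=A\Pi,\qquad Cq=-B\Xi,\qquad CA=qA\Pi,\qquad CB=-pB\Xi .
\label{C}
\ee

Put $D=q_x-p_y=A\xi-B\zeta$. The integrability conditions of Eq.~(\ref{AB}) are $C\xi=\Pi_y-D\xi$ and $C\zeta=-\Xi_x-D\zeta$, that is,
\be
C\xi=2B(\delta\zeta-\Xi)-D\xi,\qquad C\zeta=2A(\delta\xi+\Pi)-D\zeta .
\label{ric}
\ee
Equations (\ref{AB}) and (\ref{pq}) also imply
\be
\omega:=dA-q\,dp=D\,(p\,dx+q\,dy).
\label{omega}
\ee
The exterior derivative of this identity is $J:=p_xq_y-p_yq_x=CD+D^2$. Evaluating $CD$ with Eqs.~(\ref{pos}), (\ref{zx}), (\ref{C}), and (\ref{ric}), we find
\be
J=A\Pi q\xi+B\Xi p\zeta+2AB(\delta^2-\beta).
\label{J}
\ee
On the other hand, Eq.~(\ref{pq}) gives $pqJ=AB\Pi\Xi+A^2\Pi q\xi+B^2\Xi p\zeta$. We eliminate $J$, use $A-pq=\lambda-B$ and $B-pq=\lambda-A$, and substitute $\xi=\zeta-2\delta$. The result is
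\be
M\zeta=AK,\qquad
\begin{aligned}
M&=(\lambda-B)A\Pi q+(\lambda-A)B\Xi p,\\
K&=2\delta(\lambda-B)\Pi q-B\big[\Pi\Xi-2pq(\delta^2-\beta)\big].
\end{aligned}
\label{Z}
\ee

\subsection{Reduction to an algebraic problem}

Consider the map $\Psi:(x,y)\mapsto(p,q,A)\in\mathbb R^3$. From now on we also regard $B=\lambda+pq-A$, and the other abbreviations, as polynomials on $\mathbb R^3$. By Eq.~(\ref{C}), $\Psi$ carries $C$ to the polynomial vector field
\be
\cC=A\Pi\,(\partial_p+q\,\partial_A)-B\Xi\,\partial_q .
\ee

\begin{lemma}
\label{l:rank}
The map $\Psi$ has rank two on some nonempty open set.
\end{lemma}

\begin{proof}
By Eqs.~(\ref{C}) and (\ref{omega}), $\omega\wedge dp=-DA\Pi\,dx\wedge dy$ and $\omega\wedge dq=DB\Xi\,dx\wedge dy$. Since $\Pi+\Xi>0$, the rank is two wherever $D\ne0$.

Suppose that $D\equiv0$. Then $J=0$, $dA=q\,dp$, and $dB=p\,dq$. Write $\nu=q_x=p_y$ and $c=\beta_2p+\beta_1q$. Equation (\ref{zx}) becomes $\nu(A-B)=2AB\delta$. Since $q\Pi+p\Xi=c-(A-B)\delta$, Eq.~(\ref{J}) reduces to $\nu c=2AB\beta$. Hence $\delta c=\beta(A-B)$.

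Differentiating the last identity, with $d(A-B)=q\,dp-p\,dq$, gives $2\delta\,dc=0$. Thus $\beta_2p_x=-\beta_1\nu$ and $\beta_1q_y=-\beta_2\nu$, and Eq.~(\ref{C}) gives
\[
\beta_2A\Pi=\beta_1B\Xi=-\nu c=-2AB\beta .
\]
It follows that $P=-2B\beta_1/\beta_2$ and $Q=-2A\beta_2/\beta_1$. Then $\Delta=0$, contrary to Eq.~(\ref{pos}).
\end{proof}

\begin{lemma}
\label{l:alg}
Some nonzero polynomial vanishes on the image of $\Psi$.
\end{lemma}

\begin{proof}
Let $z=AK/M$, and define the rational function
\[
\cR=\cC z-2A\big[\delta(z-2\delta)+\Pi\big]+\big[A(z-2\delta)-Bz\big]z .
\]
By Eq.~(\ref{Z}) and the second equation in (\ref{ric}), $\cR$ vanishes at the points of the image where $M\neq0$. Since $M^2\cR$ is a polynomial, the polynomial $M^3\cR$ vanishes on the whole image. We must show that $\cR\not\equiv0$.

On the plane $A=0$ we have $B=R$, $M=\lambda RQp$, and $\cC=-RQ\,\partial_q$. Writing $k=(K/M)|_{A=0}$, we obtain
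\[
(\cR/A)\big|_{A=0}=q(P-2R)\,k-RQ\,\partial_qk+4\delta^2-2(P-2R).
\]
The function $k$ has a simple pole along the hyperbola $R=0$, with $Rk\to2\delta Pq/(Qp)$. Multiplying by $R$ and restricting to the hyperbola, we get
\[
(qP+pQ)\,\frac{2\delta Pq}{Qp}=(\beta_1q+\beta_2p)\,\frac{2\delta Pq}{Qp},
\]
which does not vanish identically there.
\end{proof}

\subsection{Invariant surfaces}

A nonzero polynomial $F$ is a Darboux polynomial of $\cC$ if $\cC F=\Lambda F$ for some polynomial $\Lambda$, called its cofactor. Restriction to invariant surfaces and truncation by weight are standard tools for finding such polynomials \cite{goriely}. Direct differentiation gives three examples:
\be
\cC A=q\Pi\,A,\qquad \cC B=-p\Xi\,B,\qquad \cC\Delta=2(Ap-Bq)\,\Delta .
\label{darb}
\ee

\begin{lemma}
\label{l:darb}
Every real Darboux polynomial of $\cC$ is a constant multiple of $A^kB^l\Delta^j$ for some nonnegative integers $k$, $l$, $j$.
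\end{lemma}

\begin{proof}
After dividing by powers of $A$ and $B$, we may assume that neither divides $F$. Assign weights $1,1,2$ to $p,q,A$. The field $\cC$ raises the weight by at most $3$, so $\Lambda$ has weight at most $3$.

\emph{Step 1: the cofactor.} Use $(p,q)$ as coordinates on the invariant surfaces $A=0$ and $B=0$. On them, $\cC$ equals $-RQ\,\partial_q$ and $RP\,\partial_p$, respectively. Every irreducible factor of $F|_{A=0}$ that depends on $q$ must therefore divide $RQ$, and similarly for $F|_{B=0}$. Since $P$, $Q$, and $R$ are irreducible over the reals,
\[
\begin{aligned}
F|_{A=0}&=\phi(p)R^{e}Q^{j}, &\qquad \Lambda|_{A=0}&=-e\,pQ-2jqR,\\
F|_{B=0}&=\psi(q)R^{e'}P^{i}, & \Lambda|_{B=0}&=e'qP+2ipR ,
\end{aligned}
\]
with polynomials $\phi$, $\psi$ and nonnegative integer exponents. The two surfaces meet in the hyperbola $R=0$, where
\[
pQ=(\lambda+\beta_2)p-\lambda q,\qquad qP=(\lambda+\beta_1)q-\lambda p .
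\]
These two functions are linearly independent on the hyperbola because
\be
(\lambda+\beta_1)(\lambda+\beta_2)-\lambda^2>0 .
\label{nonres}
\ee
The two expressions for $\Lambda$ must agree there, so $e=e'=0$. Now $\Lambda-2(iAp-jBq)$ vanishes on both surfaces. It is thus divisible by $AB$, which has weight $4$, and so it is zero:
\be
\Lambda=2(iAp-jBq).
\label{cof}
\ee

\emph{Step 2: the weight.} Let $w$ be the weight of $F$, and let a hat denote the part of highest weight. Thus $\hat B=pq-A$, and $\hat\cC$ is obtained by setting $\lambda=\beta_1=\beta_2=0$. We have
\[
\hat\cC\hat F=2(iAp-j\hat Bq)\hat F,\qquad \hat\cC(A-\hat B)=(Ap-\hat Bq)(A-\hat B).
\]
On the surface $A=\hat B=pq/2$, the field $\hat\cC$ equals $\frac12pq(p-q)(p\partial_p+q\partial_q)$. Write $\hat F=(A-\hat B)^\mu F_1$ with $\mu$ maximal. The restriction of $F_1$ to this surface is a nonzero homogeneous polynomial of degree $w-2\mu\geq0$. Comparing cofactors on the surface gives
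\[
\big[\mu+(w-2\mu)\big](p-q)=2(ip-jq).
\]
Hence $i=j$ and $2j=w-\mu\ge w/2$, that is, $w\le4j$.

\emph{Step 3: conclusion.} The identity $\phi(p)Q^j=\psi(q)P^j$ holds on the complexified hyperbola, on which $p$ is a coordinate. By Eq.~(\ref{nonres}), $Q$ does not vanish at the zeros of $P$ on this curve. Therefore $P^j$ divides $\phi$. Since $\phi Q^j$ has degree at most $4j$, we get $\phi=c_0P^j$ with $c_0$ constant.

The polynomial $F-c_0\Delta^j$ thus vanishes on $A=0$. If it is not zero, it is a Darboux polynomial with cofactor (\ref{cof}). Write it as $A^kB^lF_2$, where $k\ge1$ and neither $A$ nor $B$ divides $F_2$. The cofactor (\ref{cof}) vanishes on the hyperbola, and by Step 1 so does that of $F_2$. By Eq.~(\ref{darb}), $k\,qP-l\,pQ=0$ on the hyperbola, which contradicts linear independence. Hence $F=c_0\Delta^j$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:main}]
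Restrict $\Psi$ to an open set where it has rank two. The zero sets of the irreducible factors of the polynomial in Lemma \ref{l:alg} pull back to finitely many closed sets that cover this open set. One of them has an interior point. So an irreducible real polynomial $F$ vanishes on a piece of surface in the image of $\Psi$.

This surface is tangent to $\cC$, and hence $\cC F$ vanishes on it too. The common zeros of two coprime polynomials in three variables form a set of dimension at most one. Therefore $F$ divides $\cC F$. By Lemma \ref{l:darb}, $AB\Delta$ vanishes on the surface. This contradicts $AB\ne0$ and $\Delta>0$.
\end{proof}

\section{Thermodynamic geodesics}
\label{sec:geo}

The ideal gas is the member $\gamma_1=\gamma_2=0$ of the family (\ref{family}). By Eq.~(\ref{flat}), it is the only member whose equilibrium space $\{U>0,V>0\}$ is geodesically complete, since $L_\gamma$ maps $(0,\infty)$ onto $\mathbb R$ only for $\gamma=0$. For all members, the second law selects the directions in the half-plane $dS_1+dS_2\ge0$. The narrower adiabatic cone of Refs.~\cite{time,relativistic} results if one demands that $S_1$ and $S_2$ be separately nondecreasing.

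Consider now the van der Waals gas,
\be
S=Nk_B\big[c_V\ln(U+\alpha/V)+\ln(V-V_0)\big],\qquad U>0,\quad V>V_0,
\ee
with $\alpha,V_0\ge0$ not both zero. As $V\to\infty$ at fixed $U$, the coefficients in Eq.~(\ref{g2}) tend to those of the ideal gas. Thus $-g^{III}$ is positive definite on some open set, and Theorem \ref{th:main} shows that $\nabla dS\not\equiv0$ there. The components of $(\det g^{III})\nabla dS$ are analytic on the connected domain. Consequently, \emph{entropy is not a time parameter on any open set of states of the van der Waals gas.} For $\alpha=0$, the metric is a sum of two one-dimensional metrics, so even exact flatness is insufficient.

We turn to an arbitrary number $n\ge2$ of degrees of freedom. We set $\beta_i=1$ and denote the Euler field by $X=\sum_iE^i\partial/\partial E^i$.

\begin{theorem}
\label{th:hom}
Let $X(S)=mS+{\rm const}$, with $m$ constant, on a connected open subset of $\{E^i>0\}$.
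\begin{enumerate}
\item[(i)] If $m=1$ and $g^{III}$ is nondegenerate, of any signature, entropy is not a time parameter for $g^{III}$.
\item[(ii)] If $-g^{III}$ is positive definite, entropy is a time parameter if and only if $S=S_0+\sum_ic_iL_m(E^i)$ with $m<1$ and all $c_i\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Use the coordinates $x^i=\ln E^i$. Put $s_i=E^iI_i$, $\sigma=\operatorname{diag}(s_i)$, $\mathbf 1=(1,\dots,1)$, and
\[
h_{ij}=E^iE^jS_{ij}=\partial s_i/\partial x^j-\delta_{ij}s_i .
\]
Then $g=g^{III}$ has matrix $\frac12(\sigma h+h\sigma)$, and $h\mathbf 1=(m-1)s$. If some $s_i$ vanished on an open set, the $i$th row of $g$ would vanish there. We may therefore work where $\sigma$ is invertible. In case (ii), $g(X,X)=(m-1)|s|^2$ forces $m<1$, so $m\ne2$ in both cases.

Assume that $Y$ is parallel, with components $u^i$. From $\mathcal L_Xg=2mg$ we get $[X,Y]=-mY$, and hence $\nabla_YX=mY$. The symmetric part of $\nabla X$ is $m$ times the identity, so its antisymmetric part annihilates $Y$. The form dual to $X$ is
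\[
X^\flat=\tfrac14\,d|s|^2+\tfrac12(m-2)\sum_is_i^2\,dx^i ,
\]
and $dX^\flat$ has matrix $(m-2)(h\sigma-\sigma h)$. Therefore $h\sigma u=\sigma hu$. Together with $gu=s$, this gives
\be
hu=\mathbf 1,\qquad h\sigma u=s .
\label{hu}
\ee
For $m=1$, we obtain $n=\mathbf 1\cdot hu=(h\mathbf 1)\cdot u=0$, which proves (i).

In case (ii), $h$ is invertible because $g(v,v)=\sigma v\cdot hv$. Hence Eq.~(\ref{hu}) gives $\sigma u=\mathbf 1/(m-1)$. Since $g=\sum_kd\big((E^k)^2/2\big)\,d\big(I_k^2/2\big)$, Eq.~(\ref{par}) in the coordinates $E^i$ reads
\[
2S_{ij}=\delta_{ij}\,I_i\,Y(I_i)+\sum_kE^k\,Y(E^k)\,(S_{ik}S_{jk}+I_kS_{ijk}).
\]
Multiply by $E^iE^j$, and use $E^iY(I_i)=(hu)_i=1$ and $\sum_kE^kS_{ijk}=(m-2)S_{ij}$. This gives $mh=(m-1)\sigma+h\sigma^{-1}h$, or
\[
(\sigma^{-1}h-1)\big(\sigma^{-1}h-(m-1)\big)=0 .
\]
The first factor is invertible, since $hv=\sigma v$ implies $g(v,v)=|\sigma v|^2\geq0$. Thus $h=(m-1)\sigma$, which integrates to $s_i=c_i(E^i)^m$. Conversely, for these systems $-g=(1-m)\sum_i[d(c_iL_m(E^i))]^2$, and $S$ is linear in flat coordinates.
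\end{proof}

Part (i) applies to every extensive system with nondegenerate $g^{III}$. In particular, the result of Ref.~\cite{time} depends on keeping the number of particles fixed.

For $g^I$, no homogeneity assumption is needed. Write $W=\sum_iE^iI_i$. The sufficiency in the next theorem is contained in Ref.~\cite{hildebrand}. The necessity is not, because the conformal factor $W$ is not assumed constant.

\begin{theorem}
\label{th:gI}
Let $H=\Hess S$ be negative definite and $W\ne0$ on a connected open set. Entropy is a time parameter for $g^I=WH$ if and only if $W$ is constant, that is, $S$ is locally logarithmically homogeneous.
\end{theorem}

\begin{proof}
Put $f=1/W$. We have $dW=dS+H(X,\cdot)$ and $H(Y,\cdot)=f\,dS$. If $W$ is constant, then $Y=-fX$ and $\mathcal L_XH=0$, so $Y$ is a Killing field.

Conversely, let $Y$ be parallel. Then $c=Y(S)$ is constant and $Y(W)=c+1$. Differentiate $H(Y,\cdot)=f\,dS$ and use the result to eliminate the third derivatives of $S$ from $\mathcal L_Y(WH)=0$. Regarding $Y$ and $X=E$ as $\mathbb R^n$-valued functions, we obtain
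\[
dY=-(c+2)f\,dE+(fY+f^2X)\,dS .
\]
The exterior derivative of this equation is
\[
0=-(c+2)\,df\wedge dE-(c+1)f^2\,dE\wedge dS+(Y+2fX)\,df\wedge dS .
\]
Evaluate it on $(Y,v)$, where $dS(v)=0$. Since $Y(f)=-(c+1)f^2$ and $v(f)=-f^2H(X,v)$, we find $(c+1)^2v=H(X,v)(Y-cfX)$. Pairing with $v$, and using $H(Y,v)=0$ and $cf=H(Y,Y)$, gives
\[
(c+1)^2H(v,v)+H(Y,Y)\,H(X,v)^2=0 .
\]
Both terms are nonpositive, so $c=-1$ and $H(X,v)=0$. Thus $dW$ vanishes on $Y$ and on $\ker dS$, and $W$ is constant.
\end{proof}

\section{Time and entropy}
\label{sec:time}

One might hope that another metric on the phase space would make entropy a time parameter for all systems. This is impossible, even if Legendre invariance is abandoned.

\begin{theorem}
\label{th:nogo}
Let $n\geq2$, and let $G$ be any nondegenerate metric near a point $Z=(S_0,E_0,I_0)$ of $\mathcal T$ with $I_0\neq0$. Suppose that $\varphi^*G$ is nondegenerate at $E_0$ for at least one fundamental equation through $Z$. Then, for almost every symmetric matrix $H$ and every symmetric matrix $\chi$, there is a cubic fundamental equation through $Z$ with $\Hess S=H$ and $\nabla dS=\chi$ at $E_0$.
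\end{theorem}

\begin{proof}
At $E_0$, the metric $g$ and the vector $Y$ depend only on $Z$ and $H$. The determinant of $g$ is a nonzero polynomial in $H$, so $g$ is nondegenerate for almost every $H$. Third derivatives of $S$ enter the Christoffel symbols only through $\partial_i\partial_j\varphi=S_{ij}\partial_S+\sum_kS_{ijk}\partial_{I_k}$. Hence
\[
(\nabla dS)_{ij}=-\sum_kS_{ijk}t^k+(\text{terms fixed by $Z$ and $H$}),\qquad t^k=G(\varphi_*Y,\partial_{I_k}).
\]
If $t\ne0$, the contraction $\sum_kS_{ijk}t^k$ can be any symmetric matrix, and the claim follows.

If $t=0$, the identity $G(\varphi_*Y,\cdot)=dS$ holds on the tangent space of $\varphi(\cE)$ and on all the $\partial_{I_k}$. These vectors span $\ker\Theta$. The restriction of $G$ to this hyperplane has a kernel of dimension at most one. So the nonzero vector $\varphi_*Y$ lies in a subspace of $\ker\Theta$ that has dimension at most two and does not depend on $H$.

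A nonzero vector of $\ker\Theta$ with components $(\dot E,\dot I)$ is tangent to $\varphi(\cE)$ only if $\dot I=H\dot E$. For each direction, this imposes $n$ independent conditions on $H$ or cannot hold at all. There is at most a one-parameter family of directions, and $n\geq2$. Thus the matrices $H$ with $t=0$ form a set of measure zero.
\end{proof}

In particular, we can take $H$ and $\chi$ negative definite. The system is then stable near $E_0$, and entropy has a strict local maximum along every geodesic tangent to the adiabat at $E_0$. It is not even monotonic along these geodesics.

The obstruction comes from the freedom to choose the second and third derivatives of $S$. Extensivity removes part of this freedom, and we now show that it removes enough. Call a system \emph{stable and extensive} if $S$ is positive and homogeneous of degree one on an open convex cone $\cE$, and $\Hess S$ is negative semidefinite with kernel spanned by $X$. All extensive variables, including the particle numbers, are counted as coordinates.

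Choose constants $\ell_i$, put $\Omega=\sum_i\ell_iE^iI_i$, and define
\be
G^\star=\Theta^2-dW^2-\frac1\Omega\sum_idE^idI_i
\label{Gstar}
\ee
on the region $W\Omega>0$ of $\mathcal T$. The choice $\Omega=W$ will be admissible for every stable extensive system.

Two ingredients of the following proof are known. The degeneracy of extensive Hessians along $X$ is studied in Ref.~\cite{garcia}, and a similar product splitting holds for the Hessian of the logarithm of a homogeneous function \cite{loftin,totaro}. What we add is a nondegenerate Legendre invariant metric whose time coordinate is $S$ itself.

\begin{theorem}
\label{th:ext}
The metric $G^\star$ is nondegenerate and invariant under total Legendre transformations. For every stable extensive system on which $\Omega>0$,
\be
\cE\cong(0,\infty)\times\Sigma,\qquad \varphi^*G^\star=-dS^2+h_\Sigma ,
\label{prod}
\ee
where $\Sigma$ is the space of rays of $\cE$ and $h_\Sigma$ is a Riemannian metric on $\Sigma$. Hence entropy is a time parameter on all of $\cE$.

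More generally, let $f_1$ and $f_2$ be nowhere vanishing functions on $\cE$. Entropy is a time parameter for $f_1\,dS^2+f_2\Hess S$ if and only if $f_1$ is constant and $f_2$ is homogeneous of degree $-1$.
\end{theorem}

\begin{proof}
The transformation $(S,E,I)\mapsto(S-W,I,-E)$ preserves $\Theta$ and reverses the signs of $W$, $\Omega$, and $\sum_idE^idI_i$. It therefore preserves $G^\star$. With respect to the nondegenerate form $-\Omega^{-1}\sum_idE^idI_i$ on $(E,I)$ space, $dW$ has squared length $-4W\Omega$. Subtracting $dW^2$ multiplies the determinant by $1+4W\Omega>0$, so $G^\star$ is nondegenerate.

On $\cE$, Euler's identity gives $W=S$, and so $\varphi^*G^\star=-dS^2-\Omega^{-1}\Hess S$. Since $S$ increases from $0$ to $\infty$ along each ray, the entropy and the ray are global coordinates, with $\partial_S=X/S$. The tensor $\Hess S$ annihilates $X$ and satisfies $\mathcal L_X\Hess S=\Hess S$, while $X(\Omega)=\Omega$. Hence $h_\Sigma=-\Omega^{-1}\Hess S$ descends to $\Sigma$, where it is positive definite. This proves Eq.~(\ref{prod}), and the geodesic equation gives $d^2S/d\tau^2=0$.

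For the last claim, $Y=\partial_S/f_1$ has squared length $1/f_1$, which must be constant if $Y$ is parallel. For constant $f_1$, the field $Y$ is Killing exactly when $f_2\Hess S$ is independent of $S$, that is, when $X(f_2)=-f_2$.
\end{proof}

In the Lorentzian space (\ref{prod}), the proper time along a future-directed timelike curve satisfies $d\tau^2=dS^2-h_\Sigma$. It is at most the entropy gained, with equality along the rays. Thus \emph{the entropy of a state is the supremum of the proper times of the timelike curves that end at it.} Moreover, a future-directed timelike curve joins one state to another exactly when the entropy gained exceeds the $h_\Sigma$-distance between their rays. This gives a precise form, for interacting systems, to the causal analogy of Ref.~\cite{relativistic}.

For the ideal gas with variables $(U,V,N)$, choose $\Omega=VI_V$, which equals $Nk_B$ on $\cE$. In the region $S>0$, we obtain
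\be
\varphi^*G^\star=-dS^2+c_V\Big(d\ln\frac UN\Big)^2+\Big(d\ln\frac VN\Big)^2 .
\ee
The ideal gas therefore remains flat. The same phase space metric makes entropy a time parameter for every stable extensive fluid with positive temperature and pressure.

\section{Conclusions}
\label{sec:con}

For two degrees of freedom and a Riemannian metric $-g^{III}$, entropy is linear along all geodesics precisely for the fundamental equations (\ref{family}). This extends the ideal gas result of Ref.~\cite{time} to its largest possible class and disproves the local extension proposed there. Theorems \ref{th:hom} and \ref{th:gI} give corresponding classifications in any dimension, and Theorem \ref{th:nogo} shows that no metric on the phase space works for all fundamental equations. For stable extensive systems, the metrics (\ref{Gstar}) make the identification of entropy with time exact and global.

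The last result has two limitations. Like the phase space metric that induces $g^I$, the metric $G^\star$ is invariant under total Legendre transformations, and we do not claim invariance under partial ones. Also, its geodesics generally change the amount of matter, so they describe open systems. As in Ref.~\cite{time}, time means here an affine parameter on the equilibrium space, and no claim is made about relaxation in laboratory time. We have not treated the third standard metric $g^{II}$, nor $g^{III}$ for nonhomogeneous systems with $n\ge3$ or with other signatures.

\end{document}
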